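\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,left=23mm,right=23mm,top=23mm,bottom=24mm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks,breaklinks=true]{hyperref}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathrm d}\newcommand{\eps}{\varepsilon}
\newcommand{\Dom}{\operatorname{dom}}\newcommand{\ran}{\operatorname{ran}}
\newcommand{\diag}{\operatorname{diag}}\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[The closure of polyharmonic operators with potentials]{Polyharmonic operators with scalar potentials: the closure under a common lower bound}
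\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47A55, 35J40; Secondary 47B25, 35B27, 35P15}
\keywords{Polyharmonic operator, norm resolvent convergence, closure theorem, nonlocal limit, point interaction, prescribed spectrum}

\begin{document}

\begin{abstract}
We determine all norm resolvent limits of operators $(-\Delta)^m+V$ with
real, smooth, compactly supported potentials and a common lower spectral
bound. For $m\ge2$, on any domain of dimension $n\ge2$, the limits are
exactly the real semibounded self-adjoint operators whose resolvent
differs from the free one by a compact operator. Thus the lower bound
enforces neither locality nor any sign condition. If the supports shrink
to a connected compact set, the only further requirement is that the
limit be free away from that set. The description fails for $m=1$ and for
$n=1$. As a consequence, every real point interaction is such a limit,
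and for $n<2m$ one fixed finite configuration of colliding scalar sites
realizes all of them. On a bounded domain, a potential can be chosen so
that the lowest eigenvalues are any given finite list, with arbitrary
multiplicities, and the eigenfunctions are arbitrarily close to any
given real orthonormal system.
\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega\subset\R^n$ be open, and let $H_0+V_j$ be the operators with
forms
\[
 q_j[u]=\norm{\nabla^mu}_2^2+\int_\Omega V_j|u|^2\,\dd x,
 \qquad u\in H^m_0(\Omega),\quad V_j\in C_c^\infty(\Omega;\R).
\]
We say that they converge \emph{stably} if they converge in norm
resolvent sense and are bounded below by one constant. Equivalently,
$e^{-(H_0+V_j)}$ converges in operator norm to some $e^{-H}$. The problem
is to find all the limits $H$. We solve it for every $m\ge2$ and $n\ge2$,
both for unrestricted supports and for supports that shrink to a
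connected compact set.

\paragraph{Point interactions and scalar approximants.}
The point interactions of $(-\Delta)^m$ were described by Karpeshina and
Pavlov \cite{KP}. Singular finite-rank perturbations are norm resolvent
limits of regular finite-rank perturbations \cite{AKKN,AKN}, but those
approximants are nonlocal. For $m=1$, approximation by multiplication
operators is treated in \cite{AGHH} and, for the $\delta'$ interaction,
in \cite{CS98,ENZ}.

Our starting point is the work of Tokmagambetov \cite{Tok}, who posed
the problem with a common lower bound for $m=n=2$ and supports
collapsing to a point. There the extensions have six channels. That
paper classifies the limits of two scalar sites in a fixed direction and
realizes several dipole and Hessian families. It also shows that a
six-channel limit needs at least seven sites, five of them attractive.
Whether every real six-channel interaction can be reached is left open.

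\paragraph{Closure theorems and related constructions.}
For the Laplacian with nonnegative potentials, the limits are the relaxed
Dirichlet problems of Dal Maso and Mosco \cite{DM87}, which are again
local. The mean-field limit of many point interactions in \cite{CCF} is
also a local potential. Nonlocal limits are known to arise when the
\emph{principal} coefficients have high contrast, for example through
stiff fibres \cite{BB98}. Camar-Eddine and Seppecher determined the Mosco
closures of diffusion functionals in dimension at least three
\cite{CES02} and of elasticity functionals in dimension three
\cite{CES03}. We follow their plan of producing one elementary nonlocal
term and then superposing. In our problem the principal part is fixed,
so the stiff structure has to be made from the zeroth-order coefficient.
It must also be invisible in operator norm and must not lower the
spectrum without bound.

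Three other ideas have precedents. Fefferman, Shapiro and Weinstein
\cite{FSW} cancel tunnelling in a magnetic double well by small auxiliary
wells. We use auxiliary wells in a related way, with the oscillation of
the kernel of $((-\Delta)^m+1)^{-1}$ in place of a magnetic phase. Tuning
finitely many multipole coefficients in order to gain a high power of the
scale is used for near-cloaking in \cite{AKLL}. The passage from
approximate to exact spectral data by a topological argument is due to
Colin de Verdi\`ere \cite{CdV}.

\paragraph{Main results.}
\begin{enumerate}
\item Theorem~\ref{thm:main} identifies the stable limits. On a connected
$\Omega$ they are all real semibounded self-adjoint operators whose
resolvent is a compact perturbation of that of $H_0$. The theorem also
gives the version with shrinking supports. Table~\ref{tab:limits} lists
some cases.
\item Theorem~\ref{thm:points} realizes every real point interaction. For
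$n<2m$ it does so with sites $\eps a_1,\dots,\eps a_{N_*}$, where the
points $a_j$ depend only on $m$ and $n$. The case $m=n=2$ answers the
reachability question of \cite{Tok}.
\item Corollary~\ref{cor:strong} shows that every real semibounded
self-adjoint operator is a strong resolvent limit with a common lower
bound.
\item Theorem~\ref{thm:spectrum} prescribes finitely many lowest
eigenvalues exactly, and their eigenfunctions approximately. For example,
the ground state of $\Delta^2+V$ on a planar disk can have any
multiplicity. For $-\Delta+V$ the ground state is simple, and in
dimension two the multiplicity of each higher eigenvalue is bounded
independently of $V$ \cite{Cheng}.
\item Proposition~\ref{prop:sharp} shows that both hypotheses $m\ge2$ and
$n\ge2$ are needed.
\end{enumerate}
We obtain no rates for general limits, and we do not determine the least
number of sites.

\begin{table}[!ht]
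\caption{Stable limits of $(-\Delta)^m+V$ for $m,n\ge2$, among the real
semibounded self-adjoint operators.}
\label{tab:limits}
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}lll@{}}
\hline
Domain & Supports of $V$ & Limits\\
\hline
bounded, connected & unrestricted & all with compact resolvent\\
$\R^n$ & unrestricted & all with compact resolvent difference\\
$\R^n$ & shrinking to a point & all point interactions\\
\hline
\end{tabular}
\end{table}

\paragraph{Method and organization.}
Section~\ref{sec:closure} states the theorem and reduces it to one
rank-one perturbation. Section~\ref{sec:wells} builds a cluster of wells
with many independently tunable resonances. Section~\ref{sec:replace}
shows that such a cluster, placed inside a barrier, imitates any nonlocal
perturbation confined to a tiny ball. Section~\ref{sec:lattice} arranges
tiny nonlocal perturbations on a lattice of mesh $h$. They carry a
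resonant mode whose long-wave stiffness per unit mass is roughly
$h^{2-2m}$. For $m\ge2$ this mode becomes rigid and couples distant
points. Section~\ref{sec:consequences} contains the consequences.

\section{The closure theorem}\label{sec:closure}

\subsection{Model and statement}
Except in Proposition~\ref{prop:sharp}, we assume $m\ge2$ and $n\ge2$.
Put $P=(-\Delta)^m$. For a nonempty open set $\Omega\subset\R^n$, let
$H_0$ be the operator with form $\norm{\nabla^mu}^2$ on $H^m_0(\Omega)$,
where $\nabla^m$ is the full tensor of derivatives of order $m$. Write
$R_0=(H_0+\lambda)^{-1}$ for a shift $\lambda>0$ fixed in each argument.

An operator is \emph{real} if it commutes with complex conjugation. Since
all our operators are real, we work with real-valued functions. Unmarked
norms are $L^2$ norms or operator norms, $\norm\cdot_D$ is the norm of
$L^2(D)$, and $B_r=B(0,r)$. We write $T[u]$ for the quadratic form of $T$
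and $(f\otimes g)u=\ip guf$. The notation $T>0$ means $T\ge c$ for some
$c>0$.

By the continuous functional calculus, stable convergence $H_j\to H$ is
equivalent to $\norm{e^{-H_j}-e^{-H}}\to0$. It is therefore metrizable,
and diagonal sequences may be extracted. It holds as soon as, for one
$\lambda$, all the operators $H_j+\lambda$ and $H+\lambda$ are positive
and their inverses converge in norm. A Neumann series at a large shift
shows that it is preserved by adding a fixed bounded symmetric operator.
For an open set $U\subset\Omega$, let $\mathcal C(U)$ be the stable
closure of $\{H_0+V:V\in C_c^\infty(U;\R)\}$.

\begin{theorem}[Stable closure of scalar potentials]\label{thm:main}
Let $m,n\ge2$. Let $K$ be a nonempty connected compact subset of
$\Omega$, or let $\Omega$ be connected and $K=\Omega$. For a self-adjoint
operator $H$ on $L^2(\Omega)$ the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
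\item $H\in\mathcal C(U)$ for every open set $U$ with
$K\subset U\subset\Omega$.
\item $H$ is real and bounded below, the difference
$(H+i)^{-1}-(H_0+i)^{-1}$ is compact, and $H$ extends the restriction of
$H_0$ to the functions in $\Dom(H_0)$ that vanish near $K$.
\end{enumerate}
For $K=\Omega$ the last condition in \textup{(ii)} is void.
\end{theorem}

The implication (i)$\Rightarrow$(ii) is immediate. For
$V\in C_c^\infty(U)$ the operator $VR_0$ is compact, and
$(H_0+V+\lambda)^{-1}(H_0+\lambda)u=u$ whenever $u\in\Dom(H_0)$ vanishes
on $U$. This identity, reality and compactness of the resolvent
difference pass to norm limits. The converse is completed in
Section~\ref{sec:proof}.

We shall use the usual resolvent formula in the following form. Let
$A>0$, let $\iota$ be a bounded map from a Hilbert space into $L^2$, and
let $b$ be bounded and symmetric on that space. If
$Q=b-\iota^*A^{-1}\iota>0$, then $b>0$, $A-\iota b^{-1}\iota^*>0$ and
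\begin{equation}\label{eq:krein}
 (A-\iota b^{-1}\iota^*)^{-1}=A^{-1}+A^{-1}\iota Q^{-1}\iota^*A^{-1}.
\end{equation}
In particular, for $\lambda>\norm f^2$,
\begin{equation}\label{eq:rankone}
 (H_0-f\otimes f+\lambda)^{-1}=R_0+\theta^{-1}R_0f\otimes R_0f,
 \qquad\theta=1-R_0[f]>0.
\end{equation}

\subsection{Reduction to one rank-one perturbation}
Let $\mathcal F(U)$ be the space of real symmetric finite-rank operators
with range in $C_c^\infty(U)$.

\begin{lemma}[Nonlocal approximants]\label{lem:finiterank}
Let $H$ satisfy \textup{(ii)}, and let $U$ be open with
$K\subset U\subset\Omega$. Then $H_0+F_j\to H$ stably for some
$F_j\in\mathcal F(U)$. Without the compactness assumption, one still has
strong resolvent convergence with a common lower bound.
\end{lemma}
\begin{proof}
Choose $\lambda>0$ with $H+\lambda>0$ and put $R=(H+\lambda)^{-1}$. Let
$\mathcal S$ be the convex set of operators $R_0^{1/2}(1+X)R_0^{1/2}$,
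where $X$ is symmetric, has finite rank and range in
$R_0^{1/2}C_c^\infty(U)$, and $1+X>0$. For such an $X$ we have
$(1+X)^{-1}=1+R_0^{1/2}FR_0^{1/2}$ with $F\in\mathcal F(U)$. Thus every
element of $\mathcal S$ is the inverse of a positive operator
$H_0+F+\lambda$. We must approximate $R$ from $\mathcal S$.

Let $\Pi$ project orthogonally onto the closure of
$R_0^{1/2}C_c^\infty(U)$ and put $R_U=R_0^{1/2}(1-\Pi)R_0^{1/2}$. Then
\[
 R_U[g]=\sup\bigl\{2\ip gu-(H_0+\lambda)[u]:
             u\in H^m_0(\Omega),\ u|_U=0\bigr\}.
\]
By a cutoff, each such $u$ is an $H^m$ limit of functions in
$C_c^\infty(\Omega\setminus K)$, on which $H=H_0$. Hence $R\ge R_U$.
Let $\mathcal M$ be the closure of $R_0C_c^\infty(U)$. If
$g\perp\mathcal M$, then $R_0g$ vanishes on $U$, so $Rg=R_0g=R_Ug$.
Therefore $\ran(R-R_U)\subset\mathcal M$.

Take increasing finite-dimensional spaces
$\mathcal X_j\subset C_c^\infty(U)$ with union dense in $L^2(U)$. Let
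$\Pi_j$ and $\Pi_j'$ project onto $R_0^{1/2}\mathcal X_j$ and
$R_0\mathcal X_j$. The operators
\[
 R_j=R_0^{1/2}\bigl(1-(1-j^{-1})\Pi_j\bigr)R_0^{1/2}+\Pi_j'(R-R_U)\Pi_j'
\]
belong to $\mathcal S$ and converge strongly to $R$. This proves the
second assertion. If $R-R_0$ is compact, the bounded sequence $R_j-R_0$
converges to it weakly in the Banach space of compact operators, whose
dual is the trace class. By Mazur's theorem, convex combinations of the
$R_j$ converge to $R$ in norm.
\end{proof}

Let $\mathcal B(U)$ be the set of bounded symmetric operators $F$ with
$H_0+F\in\mathcal C(U)$. All cubes below are open and parallel to the axes.

\begin{lemma}[Superposition]\label{lem:add}
The set $\mathcal B(U)$ is closed under addition and contains all bounded
real potentials with compact support in $U$. Suppose that $U$ is connected
and that $-f\otimes f\in\mathcal B(U)$ for every cube $O\Subset U$ and
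every $f\in C_c^\infty(O)$. Then $\mathcal F(U)\subset\mathcal B(U)$.
\end{lemma}
\begin{proof}
\emph{Sums and strong limits.} The set $\mathcal C(U)$ is invariant under
addition of potentials in $C_c^\infty(U)$. Let $F,F'\in\mathcal B(U)$ and
$H_0+V_j\to H_0+F$ stably. Then $H_0+F'+V_j\in\mathcal C(U)$ converges
stably to $H_0+F'+F$. This proves additivity.

Suppose next that $F_j\in\mathcal B(U)$ converge strongly to $F$, and that
$F_j=F_j1_S$ for a fixed compact set $S\subset\Omega$. Since $1_SR_0$ is
compact, $\norm{(F_j-F)R_0}\to0$, and so $F\in\mathcal B(U)$.
Mollification now gives the bounded potentials.

\emph{One cube.} Call an open set $O\subset U$ good if
$\mathcal F(O)\subset\mathcal B(U)$. Let $O\Subset U$ be a cube and
$F\in\mathcal F(O)$. Choose $\chi\in C_c^\infty(O)$ with $\chi F\chi=F$,
and finite-rank orthogonal projections $\Pi_j$ with smooth ranges that
converge strongly to $1$. The operator
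\[
 \norm F\chi^2-\chi\Pi_j(\norm F-F)\Pi_j\chi
\]
is a potential plus finitely many terms $-f\otimes f$ with
$f\in C_c^\infty(O)$. It converges strongly to $F$. Thus $O$ is good.

\emph{Overlapping sets.} Let $O_1,O_2$ be good and
$O_1\cap O_2\ne\emptyset$. Take $f\in C_c^\infty(O_1\cup O_2)$ and
$\lambda>\norm f^2$. Since the form of $H_0$ is unbounded on every
hyperplane of $C_c^\infty(O_1\cap O_2)$, there are $\psi_j$ in that space
with
\[
 \psi_j\perp f,\qquad(H_0+\lambda)[\psi_j]=1,\qquad\norm{\psi_j}\to0.
\]
Put $\phi_j=(H_0+\lambda)\psi_j$ and
$F_j=-\phi_j\otimes f-f\otimes\phi_j$. A partition of unity applied to $f$
gives $F_j\in\mathcal F(O_1)+\mathcal F(O_2)\subset\mathcal B(U)$. The
unit vector $w=R_0^{1/2}\phi_j$ is orthogonal to $v=R_0^{1/2}f$, and
$\norm v^2=1-\theta<1$. Hence $1+R_0^{1/2}F_jR_0^{1/2}$ is positive, with
inverse
\[
 1+\theta^{-1}\bigl(v\otimes v+v\otimes w+w\otimes v
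                         +\norm v^2w\otimes w\bigr).
\]
As $R_0^{1/2}w=\psi_j\to0$, the inverses of $H_0+F_j+\lambda$ converge in
norm to \eqref{eq:rankone}. Thus $-f\otimes f\in\mathcal B(U)$, and the
argument given for a cube shows that $O_1\cup O_2$ is good. Finally, every
compact subset of $U$ lies in a connected finite union of cubes
$O\Subset U$.
\end{proof}

\section{Clusters of resonant wells}\label{sec:wells}

\subsection{One well and the regular solutions}
Factor $P+1=\prod_\kappa(-\Delta+\kappa^2)$, where $\kappa$ runs through
the $m$ numbers $-ie^{i\pi(2j-1)/(2m)}$, $1\le j\le m$. Their real parts
are positive. The smallest real part is attained exactly at
\[
 \kappa=\gamma\pm i\gamma',\qquad\gamma=\sin\frac\pi{2m},\qquad
 \gamma'=\cos\frac\pi{2m}>0.
\]
The last inequality uses $m\ge2$. By partial fractions, the operator
$\mathcal G=(P+1)^{-1}$ on $\R^n$ has kernel
$g=\sum_\kappa c_\kappa g_\kappa$ with all $c_\kappa\ne0$. Here $g_\kappa$
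is the decaying fundamental solution of $-\Delta+\kappa^2$. At infinity it
is asymptotic to a nonzero multiple of $r^{-(n-1)/2}e^{-\kappa r}$.

The kernel $g$ is positive near zero: it is continuous with $g(0)>0$ if
$n<2m$, and it tends to $+\infty$ otherwise. Fix $r_0<1$ such that $g>0$
on $B_{2r_0}$. The compression of $\mathcal G$ to $L^2(B_{r_0})$ is compact
and has a positive kernel. Its largest eigenvalue $\beta$ is therefore
simple, with a positive radial normalized eigenfunction $\psi$. If
$(-\Delta+\kappa^2)u=0$ near $\overline{B(x,r_0)}$, spherical averaging
gives
\begin{equation}\label{eq:mean}
 \int\psi(y)u(x+y)\,\dd y=M_\kappa u(x),\qquad
 M_\kappa=\int\psi(y)e^{\kappa y_1}\,\dd y.
\end{equation}
We have $\Re M_\kappa>0$ because $r_0<1$. Using \eqref{eq:mean} twice, we
find for $r=|x|>2r_0$ that
\begin{equation}\label{eq:hopping}
 \mathsf g(r):=\ip{\psi(\cdot-x)}{\mathcal G\psi}
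 =\sum_\kappa c_\kappa M_\kappa^2g_\kappa(r)
 =r^{-(n-1)/2}e^{-\gamma r}\bigl(c_*\cos(\gamma'r+\phi)+o(1)\bigr)
\end{equation}
as $r\to\infty$, with $c_*>0$ and $\phi\in\R$.

Fix an integer $\ell\ge6m$. Let $Z$ be the space of real-valued functions
in the complex span of
\begin{equation}\label{eq:Z}
 \mathcal Y(\omega)\,r^{1-n/2}I_{l+n/2-1}(\kappa r),\qquad x=r\omega,
\end{equation}
where $\mathcal Y$ is a spherical harmonic of degree $l\le\ell$ and $I$ is
the modified Bessel function. Put $d=\dim Z$ and fix a Euclidean norm
$\norm\cdot_Z$ on $Z$. By the factorization, every solution of $(P+1)u=0$
in a centred ball that has only angular degrees at most $\ell$ is the
restriction of an element of $Z$. No nonzero element of $Z$ belongs to
$L^2(\R^n)$.

\subsection{Independent control of all couplings}
A \emph{cluster} consists of finitely many disjoint balls $B(x_a,r_0)$
and numbers $b_a>0$. Let $\mathcal K=\bigoplus_aL^2(B_{r_0})$, and let
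$\iota:\mathcal K\to L^2(\R^n)$ translate the $a$th component to $x_a$.
With $b=\diag(b_a)$, the operator
\[
 W=\iota b^{-1}\iota^*=\sum_ab_a^{-1}1_{B(x_a,r_0)}
\]
is a potential. The first $d$ wells are called principal. We identify
$\R^d$ with the span of the copies $\psi_1,\dots,\psi_d\in\mathcal K$ of
$\psi$ in these wells.

Let $Q$ be a bounded symmetric operator on $\mathcal K$ whose compression
$Q'$ to $(\R^d)^\perp$ is positive. Define
\[
 N=0\oplus(Q')^{-1},\qquad J=(1-NQ)|_{\R^d},\qquad
 S_{ij}=\ip{\psi_i}{(Q-QNQ)\psi_j}.
\]
Block inversion gives
\begin{equation}\label{eq:schur}
 S>0\quad\Longrightarrow\quad Q>0,\qquad Q^{-1}=N+JS^{-1}J^*.
\end{equation}

\begin{proposition}[A tunable cluster]\label{prop:cluster}
There is a family of clusters whose centres and depths depend
continuously on $s=(s_{ij})_{i\le j}\in[-1,1]^{d(d+1)/2}$, such that
$Q=b-\iota^*\mathcal G\iota$ has the following properties for every $s$.
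\begin{enumerate}[label=\textup{(\alph*)}]
\item $Q'>0$.
\item $\pm S_{ij}>0$ if $s_{ij}=\pm1$.
\item The map $J^*\iota^*:Z\to\R^d$ is bijective.
\end{enumerate}
\end{proposition}
\begin{proof}
The cluster has a large radius $\tau$, to be fixed at the end. All
estimates are uniform in $s$.

\emph{Principal wells.} Take a basis $\mathcal Y_\nu(\omega)f_\nu(r)$ of
the form \eqref{eq:Z} for the complexification of $Z$, with roots
$\kappa_\nu$. Put $u_\nu^\tau=\mathcal Y_\nu f_\nu/f_\nu(\tau)$. The
function $f_\nu$ is asymptotic to a nonzero multiple of
$r^{-(n-1)/2}e^{\kappa_\nu r}$. Hence, for every fixed $C$, the functions
$u_\nu^\tau$ are bounded on $B_{\tau+C}$ uniformly in large $\tau$, and
\[
 u_\nu^\tau((\tau+t)\omega)\longrightarrow
                 \mathcal Y_\nu(\omega)e^{\kappa_\nu t}.
\]
These $d$ limits are linearly independent on $\mathbb S^{n-1}\times\R$.
We may therefore choose points $(\omega_i,t_i)$ with
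\begin{equation}\label{eq:det}
 \det\bigl(\mathcal Y_\nu(\omega_i)e^{\kappa_\nu t_i}\bigr)_{i,\nu}\ne0.
\end{equation}
Since $n\ge2$, a small displacement makes the $\omega_i$ distinct. Set
\[
 x_i=(\tau+t_i)\omega_i,\qquad b_i=\beta+s_{ii}/\tau,\qquad
 r_{ij}=|x_i-x_j|.
\]

\emph{Auxiliary wells.} Two distinct chords of a sphere have at most one
common point. For $i<j$ we can thus choose
$\xi_{ij}=(1-\vartheta)\omega_i+\vartheta\omega_j$, with
$\vartheta=\vartheta_{ij}\in(0,1)$, lying on no other chord between the
points $\omega_1,\dots,\omega_d$. Choose lengths
\[
 r'\in\vartheta r_{ij}+[1,C],\qquad
 r''(s_{ij})\in(1-\vartheta)r_{ij}+[1,C],
\]
with $r''$ affine in $s_{ij}$, such that
\begin{equation}\label{eq:phases}
 \cos(\gamma'r'+\phi)=1,\qquad\cos(\gamma'r''(\pm1)+\phi)=\mp1.
\end{equation}
In a fixed half-plane bounded by the line through $x_i$ and $x_j$, let
$x_{ij}$ be the point at distances $r'$ from $x_i$ and $r''$ from $x_j$.
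Then $x_{ij}=\tau\xi_{ij}+O(\sqrt\tau)$. Place a well at $x_{ij}$ with
$b_{ij}=\beta+\tau^{-n}$. All the wells lie in $B_{\tau+C}$, and their
mutual distances are at least $c\tau$.

\emph{Expansion over paths.} Write $Q=Q_0-Q_1$, where $Q_0$ is the block
diagonal part. The $(a,a')$ block of $Q_1$ has norm at most
$Ce^{-\gamma|x_a-x_{a'}|}$, so $\norm{Q_1}\le Ce^{-c\tau}$. The operator
$Q_0$ leaves $\R^d$ invariant. Let $N_0$ be obtained from $Q_0$ as $N$ is
from $Q$. It is block diagonal. Its principal blocks are $O(1)$, and its
auxiliary blocks are $\tau^n\psi\otimes\psi+O(1)$. For large $\tau$ a
Neumann series gives (a) and
\begin{equation}\label{eq:paths}
 J\psi_i=\psi_i+O(\tau^ne^{-c\tau}),\qquad
 S_{ij}=\frac{s_{ii}}\tau\delta_{ij}
        -\sum_{q\ge0}\ip{\psi_i}{Q_1(N_0Q_1)^q\psi_j}.
\end{equation}
In particular $\tau S_{ii}=s_{ii}+o(1)$, which is (b) for $i=j$.

Let $i<j$. The $q$th term in \eqref{eq:paths} is a sum over paths of $q+1$
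steps from $x_i$ to $x_j$ through the centres, with consecutive centres
distinct. A path of total length $\Lambda$ contributes at most
$C^{q+1}\tau^{nq}e^{-\gamma\Lambda}$. In the limiting configuration
$\{\omega_i,\xi_{ij}\}$, the only shortest paths from $\omega_i$ to
$\omega_j$ are the direct one and the one through $\xi_{ij}$. Every other
path has excess length at least $c(q+1)$: there are finitely many paths
for bounded $q$, and the length of a step is bounded below. An actual
step differs from $\tau$ times its limiting length by $o(\tau)$. Thus
all other paths satisfy $\Lambda\ge r_{ij}+c'(q+1)\tau$. There are at most
$C^q$ of them for each $q$, and together they contribute
$o(e^{-\gamma r_{ij}})$. The two remaining paths give
\[
 S_{ij}=-\tau^n\mathsf g(r')\mathsf g(r'')+O(e^{-\gamma r_{ij}}).
\]
By \eqref{eq:hopping} and \eqref{eq:phases}, at $s_{ij}=\pm1$ we obtain
$\pm S_{ij}\ge(c\tau-C)e^{-\gamma r_{ij}}$. This completes (b).

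\emph{Coupling to $Z$.} The vectors $\iota^*u_\nu^\tau$ are bounded.
Equations \eqref{eq:mean} and \eqref{eq:paths} therefore give
\[
 (J^*\iota^*u_\nu^\tau)_i\longrightarrow
       M_{\kappa_\nu}\mathcal Y_\nu(\omega_i)e^{\kappa_\nu t_i}.
\]
By \eqref{eq:det}, (c) holds for large $\tau$.
\end{proof}

The chords in this construction are allowed to cross. This is why the
plane needs no separate treatment.

\section{Replacing small nonlocal perturbations by potentials}
\label{sec:replace}

\subsection{The cell problem}
Let
\begin{equation}\label{eq:parameters}
 \rho\ge4,\qquad L\ge4\rho,\qquad0\le\mu\le L^{-2m},\qquad
 D=B_\rho,\qquad\mathcal V=H^m(D).
\end{equation}
On $B_L$, with form domain $H^m_0(B_L)$, consider
\[
 A=P+\mu+(1-\mu)1_D,\qquad G=A^{-1},\qquad G^0=(P+\mu)^{-1}.
\]
Thus $A=P+1$ inside the barrier $D$. The inequality $A\ge1_D$, the
Friedrichs inequality and $A[v]\ge c\norm v_{\mathcal V}^2$ give
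\begin{equation}\label{eq:Gbounds}
 \norm{1_DG1_D}\le1,\qquad\norm G\le\norm{G^0}\le CL^{2m},\qquad
 \norm G_{\mathcal V^*\to\mathcal V}\le C_\rho.
\end{equation}

A bounded symmetric form $Y$ on $\mathcal V$, also viewed as a map
$\mathcal V\to\mathcal V^*$, is \emph{admissible} if $A-Y$ is coercive on
$H^m_0(B_L)$. In that case put
\[
 G_Y=(A-Y)^{-1},\qquad E_Y=1+G_YY,\qquad T_Y=YE_Y.
\]
The symmetric form $T_Y$ is the response of $Y$ to an incident field. The
resolvent identity and completion of the square give
\begin{equation}\label{eq:T}
 G_Y=G+GT_YG,\qquad E_Y=1+GT_Y,\qquad
 T_Y[p]=\max_{v\in H^m_0(B_L)}\bigl(Y[p+v]-A[v]\bigr).
\end{equation}

The object to be imitated is a bounded real symmetric operator $F$ with
\begin{equation}\label{eq:F}
 F=1_{B_1}F1_{B_1},\qquad P+\mu+F>0\quad\text{on }H^m_0(B_L).
\end{equation}
Then $X=(1-\mu)1_D-F$ is admissible and $A-X=P+\mu+F$. We assume no bound
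on $\norm F$. No constant in the next two lemmas depends on $L$, $\mu$ or
$F$. Fix $\chi\in C_c^\infty(B_3)$ equal to one on $B_2$. For
$\sigma\in\mathcal V^*$ write
\[
 |\sigma|_Z=\sup\{\ip\sigma u:u\in Z,\ \norm u_D=1\}.
\]

\begin{lemma}[Exact matching of the low multipoles]\label{lem:match}
There are $\rho$ and $C$, depending only on $m,n,\ell$, with the following
property. For all $L,\mu,F$ as in \eqref{eq:parameters} and \eqref{eq:F},
there is a real potential $V$ supported in $\overline D$, with $|V|\le C$,
such that $Y=(1-\mu)1_D-V$ is admissible and
\begin{gather}
 T_Y=T_X\quad\text{on }Z\times Z,\label{eq:match}\\
 \norm{T_Yp}_{\mathcal V^*}\le C\bigl(\norm p_{\mathcal V}+|T_Yp|_Z\bigr),
 \qquad p\in\mathcal V.\label{eq:control}
\end{gather}
If $n<2m$, one can instead take $V=\sum_{j=1}^{N_*}\alpha_j\delta_{a_j}$
with real $\alpha_j$, where the points $a_j\in D$ depend only on
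$m,n,\ell$.
\end{lemma}
\begin{proof}
We take $Y=W_s$, the potential of a cluster from
Proposition~\ref{prop:cluster}. Until $\rho$ is chosen, constants are
independent of it.

\emph{Cutting off the barrier.} Let $\rho$ be so large that all these
clusters lie in $B_{\rho-2}$. Take $\chi_\rho\in C_c^\infty(D)$ equal to
one on $B_{\rho-1}$, with derivatives bounded uniformly in $\rho$. For
$f\in\ran\iota$,
\[
 Gf=\chi_\rho\mathcal Gf-G[P,\chi_\rho]\mathcal Gf.
\]
The decay of $g$ and its derivatives, together with \eqref{eq:Gbounds},
gives $\norm{\iota^*(G-\mathcal G)\iota}\le Ce^{-\gamma\rho}$. From now on
let $Q=b-\iota^*G\iota$. Both versions of $Q$ are norm continuous in $s$,
since translations are strongly continuous and the Green operators are
compact on bounded sets. The parameter cube is compact. Hence (a)--(c)
persist for large $\rho$, with a uniform margin in (b). Moreover $N$, $J$,
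the map $\mathcal J=J^*\iota^*|_Z$ and its inverse are uniformly bounded,
where $Z$ carries the norm $\norm\cdot_Z$.

\emph{The matching equation.} If $S>0$, then \eqref{eq:krein} and
\eqref{eq:schur} show that $Y=W_s$ is admissible and
\begin{equation}\label{eq:TY}
 T_Y=\iota Q^{-1}\iota^*=\iota N\iota^*+\iota JS^{-1}J^*\iota^*.
\end{equation}
Let $\Theta(s)$ be the operator on $Z$ that represents the form
$T_X-\iota N\iota^*$. Testing \eqref{eq:T} with $v=-\chi u$ removes $F$
and gives
\[
 \Theta[u]\ge\tfrac12\norm u_{D\setminus B_3}^2-C\norm u_Z^2,
 \qquad u\in Z.
\]
The space $Z$ is finite dimensional and meets $L^2(\R^n)$ only in zero.
Therefore the least eigenvalue of $\Theta$ tends to infinity with $\rho$,
uniformly in $s,L,\mu,F$. Fix $\rho$ so large that $\Theta>0$ and the
entries of $\mathcal J\Theta^{-1}\mathcal J^*$ are smaller in modulus than
half the margin in (b).

The Poincar\'e--Miranda theorem \cite{Kulpa} states that a continuous map
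$[-1,1]^q\to\R^q$ has a zero if each component has opposite signs on the
corresponding pair of opposite faces. It provides $s$ with
\[
 S(s)=\mathcal J(s)\Theta(s)^{-1}\mathcal J(s)^*.
\]
The right side is positive. Hence \eqref{eq:TY} holds, and
$\mathcal J^*S^{-1}\mathcal J=\Theta$ is exactly \eqref{eq:match}.
Furthermore $T_Yp=\iota N\iota^*p+\iota Jc$ for some $c\in\R^d$. Testing
against $Z$ and using the bound for $\mathcal J^{-1}$ gives
$|c|\le C(\norm p_{\mathcal V}+|T_Yp|_Z)$. This proves \eqref{eq:control}.

\emph{Scalar sites.} Let $n<2m$, so that
$\mathcal V\subset C^{0,1/2}(\overline D)$. Keep $\rho$. Partition $D$
into finitely many sets $D_j\ni a_j$ of diameter at most $\varpi$, and put
\[
 V_s=(1-\mu)1_D-W_s,\qquad\alpha_j=\int_{D_j}V_s,\qquad
 \mathcal E=V_s-\sum_j\alpha_j\delta_{a_j}.
\]
The form $\mathcal E$ on $\mathcal V$ is norm continuous in $s$ and has
norm $O(\varpi^{1/2})$. By \eqref{eq:Gbounds} it is admissible for small
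$\varpi$. Also $T_{\mathcal E}$, $E_{\mathcal E}-1$ and $G_{\mathcal E}-G$
are $O(\varpi^{1/2})$ as maps between the corresponding spaces
$\mathcal V$ and $\mathcal V^*$. The sites correspond to
$Y=W_s+\mathcal E$. Applying \eqref{eq:krein} to $A-\mathcal E$ replaces
\eqref{eq:TY} by
\[
 T_Y=T_{\mathcal E}+E_{\mathcal E}^*\iota Q^{-1}\iota^*E_{\mathcal E},
 \qquad Q=b-\iota^*G_{\mathcal E}\iota.
\]
Now take $\mathcal J=J^*\iota^*E_{\mathcal E}|_Z$, and let $\Theta$
represent
$T_X-T_{\mathcal E}-E_{\mathcal E}^*\iota N\iota^*E_{\mathcal E}$.
The quantities $Q,S,\mathcal J,\Theta$ have changed by $O(\varpi^{1/2})$,
uniformly in $s,L,\mu,F$. For one fixed small $\varpi$, the preceding step
applies without change.
\end{proof}

\subsection{Comparison in one cell}
From here on $\rho$ is fixed, and constants may depend on it. The next
lemma controls both the unmatched multipoles and the field inside the
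barrier.

\begin{lemma}[Cell estimates]\label{lem:cell}
Let $X,Y$ be as in Lemma~\ref{lem:match}, and put $\Gamma=1+\norm{G_X}$.
Then
\begin{equation}\label{eq:cellG}
 \norm{G_Y}\le C(\Gamma+L^{2m}).
\end{equation}
If $p\in H^m(B_L)$ solves $Ap=0$ in distributions and $w=E_Xp$, then
\begin{align}
 |T_Y[p]-T_X[p]|&\le C\Gamma L^{6m-\ell}\norm w^2,\label{eq:cellT}\\
 \norm{E_Yp-w}&\le C\norm w_D+C\Gamma L^{6m-\ell}\norm w.\label{eq:cellE}
\end{align}
\end{lemma}
\begin{proof}
\emph{High angular degrees.} Let $\Pi$ be the orthogonal projection onto
angular degrees at most $\ell$. It commutes with $1_D$, $G$ and $G^0$. If
$\Pi v=0$, then $v$ is orthogonal on $D$ to all polynomials of degree at
most $\ell$. The Poincar\'e inequality gives
\begin{equation}\label{eq:poincare}
 \norm v_{\mathcal V}\le C\norm{\nabla^jv}_D,\qquad m\le j\le\ell.
\end{equation}
For $f\in L^2(B_L)$ put $f_1=\Pi(1-1_D)f$ and $f_2=f-f_1$. We claim that
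\begin{equation}\label{eq:split}
 Gf_1|_D\in Z,\qquad\norm{Gf_2}_{\mathcal V}\le C\norm f.
\end{equation}
The first assertion follows from the description of $Z$ after
\eqref{eq:Z}. For the second, write $f_2=1_Df+f'$, where $\Pi f'=0$. The
term $1_Df$ is covered by \eqref{eq:Gbounds}. For $v=G^0f'$, the scaled
interior estimate gives
\[
 \norm{\nabla^{2m}v}_{B_{L/2}}\le C(\norm{Pv}+L^{-2m}\norm v)\le C\norm f.
\]
Now use \eqref{eq:poincare} and $Gf'=v-(1-\mu)G1_Dv$. This proves
\eqref{eq:split}, and duality yields
\begin{equation}\label{eq:dual}
 \norm{G\sigma}\le C\norm\sigma_{\mathcal V^*}+CL^{2m}|\sigma|_Z,
 \qquad\sigma\in\mathcal V^*.
\end{equation}

For $p$ as in the statement, put $p'=(1-\Pi)p$. The function
$p^0=p'+(1-\mu)G^01_Dp'$ solves $(P+\mu)p^0=0$ in $B_L$. It satisfies
$\Pi p^0=0$ and $\norm{p^0}\le CL^{2m}\norm p$. Since $\mu L^{2m}\le1$,
the scaled interior estimate gives
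$\norm{\nabla^\ell p^0}_{B_{L/2}}\le CL^{-\ell}\norm{p^0}$. Using
\eqref{eq:poincare} and $p'=p^0-(1-\mu)G1_Dp^0$, we obtain
\begin{equation}\label{eq:high}
 \Pi p|_D\in Z,\qquad\norm{p'}_{\mathcal V}\le CL^{2m-\ell}\norm p.
\end{equation}

\emph{The nonlocal cell.} For this step let $p\in\mathcal V$ be any
solution of $(P+1)p=0$ in $D$, and let $w=E_Xp$. In $D$ we have
$(P+1)w=Xw=T_Xp$. In particular $(P+\mu)w=0$ for $1<|x|<\rho$. Splitting
$w$ by means of $\chi$ gives
\begin{equation}\label{eq:sigma}
 T_Xp=A(\chi w)+\sigma,\qquad
 \sigma=(1-\mu)(1-\chi)1_Dw-[P,\chi]w,\qquad\norm\sigma\le C\norm w_D.
\end{equation}
The bound is the interior estimate on the annulus $1<|x|<4$. It follows
that
\begin{equation}\label{eq:pw}
 p=(1-\chi)w-G\sigma,\qquad\ip{T_Xp}u=\ip\sigma u
\end{equation}
for every solution $u\in\mathcal V$ of $(P+1)u=0$ in $D$. The function
$v=GT_Xp+\chi p\in H^m_0(B_L)$ satisfies
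\[
 (A-X)v=(1-\mu)(1-\chi)1_Dp+[P,\chi]p,
\]
and $w=(1-\chi)p+v$. Hence $\norm w_D\le C\Gamma\norm p_D$. For solutions
$p,u$ in $D$ we conclude that
\begin{equation}\label{eq:TXbound}
 |\ip{T_Xp}u|\le C\Gamma\norm p_D\norm u_D.
\end{equation}

\emph{The local cell.} For $u\in Z$, equations \eqref{eq:match},
\eqref{eq:control} and \eqref{eq:TXbound} give
$\norm{T_Yu}_{\mathcal V^*}\le C\Gamma\norm u_D$. By symmetry,
$|T_Yp|_Z\le C\Gamma\norm p_{\mathcal V}$ for all $p\in\mathcal V$. A
second use of \eqref{eq:control} gives
\begin{equation}\label{eq:TYbound}
 \norm{T_Y}_{\mathcal V\to\mathcal V^*}\le C\Gamma.
\end{equation}
By \eqref{eq:T}, \eqref{eq:match} and \eqref{eq:split},
\[
 G_Y[f_1]=G_X[f_1],\qquad
 G_Y[f_2]=G[f_2]+T_Y[Gf_2]\le C(L^{2m}+\Gamma)\norm f^2.
\]
Since $G_Y\ge0$, this proves \eqref{eq:cellG}.

\emph{Comparison.} Return to a solution $p$ on all of $B_L$. The first
identity in \eqref{eq:pw} then holds on $B_L$. It gives
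$\norm p_D\le C\norm w_D$ and $\norm p\le CL^{2m}\norm w$. By
\eqref{eq:high},
\[
 \eta:=\norm{p'}_{\mathcal V}\le CL^{4m-\ell}\norm w,\qquad
 \norm{\Pi p}_{\mathcal V}\le C\norm w_D.
\]
Expand $(T_Y-T_X)[\Pi p+p']$. The term without $p'$ vanishes by
\eqref{eq:match}. By \eqref{eq:TXbound} and \eqref{eq:TYbound}, the other
terms are bounded by $C\Gamma\eta(\norm w_D+\eta)$. This proves
\eqref{eq:cellT}. In the same way,
\[
 |T_Yp-\sigma|_Z=|(T_Y-T_X)p'|_Z\le C\Gamma\eta.
\]
Hence \eqref{eq:control} gives
$\norm{T_Yp-\sigma}_{\mathcal V^*}\le C(\norm w_D+\Gamma\eta)$. Finally
\[
 E_Yp-w=G(T_Yp-T_Xp)=G(T_Yp-\sigma)-\chi w,
\]
and \eqref{eq:dual} proves \eqref{eq:cellE}.
\end{proof}

\subsection{Simultaneous replacement in many cells}

\begin{theorem}[Replacement]\label{thm:replace}
Let $0<\delta<1$, and let $\eps\to0$ along a sequence or continuously.
Suppose that $\eps^{1-\delta}\le r_\eps\to0$. Let $\mathcal P_\eps$ be
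finite sets such that the balls $B(x,r_\eps)$, $x\in\mathcal P_\eps$, are
disjoint and lie in a fixed compact subset of $\Omega$. Let
\[
 F_\eps=\sum_{x\in\mathcal P_\eps}F_{\eps,x},\qquad
 F_{\eps,x}=1_{B(x,\eps)}F_{\eps,x}1_{B(x,\eps)},
\]
with bounded real symmetric summands, and assume that $H_0+F_\eps\to H$
stably. Then $H_0+V_\eps\to H$ stably for some real potentials $V_\eps$
supported in $\bigcup_xB(x,C\eps)$, with $|V_\eps|\le C\eps^{-2m}$. If
$n<2m$, one can instead take the form perturbations
\[
 V_\eps=\sum_{x\in\mathcal P_\eps}\sum_{j=1}^{N_*}
                 \alpha_{x,j}(\eps)\,\delta_{x+\eps a_j}.
\]
The constant $C$ and the points $a_j$ depend only on $m,n,\delta$.
\end{theorem}
\begin{proof}
Fix $\ell>6m+4m/\delta$ and the corresponding $\rho$. Choose $\lambda>0$
with $H_0+F_\eps+\lambda\ge1$, and let $R_\eps$ be the inverse of this
operator. Put $L=r_\eps/\eps\ge\eps^{-\delta}$ and $\mu=\lambda\eps^{2m}$.
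For small $\eps$ these satisfy \eqref{eq:parameters}. The dilation
$y\mapsto x+\eps y$ transforms $\eps^{2m}(P+\lambda+F_{\eps,x})$ on
$B(x,r_\eps)$ into an operator satisfying \eqref{eq:F}, with
$\Gamma\le1+\eps^{-2m}$. Apply Lemma~\ref{lem:match} in each cell, scale
back, and add the results. This defines $V_\eps$.

\emph{Decomposition of the resolvents.} Let $\mathbf O$ and $\mathbf D$ be
the unions of the balls $B(x,r_\eps)$ and $B(x,\rho\eps)$, respectively.
Put $\mathbf A=H_0+\lambda+(\eps^{-2m}-\lambda)1_{\mathbf D}$. Bold
letters also denote the direct sums of the cell objects in the original
scale, with $\mathbf E$ acting as the identity outside $\mathbf O$. Thus
\[
 \mathbf A-\mathbf X=H_0+F_\eps+\lambda,\qquad
 \mathbf A-\mathbf Y=H_0+V_\eps+\lambda.
\]
Let $\mathcal N$ be the $\mathbf A$-orthogonal complement of
$H^m_0(\mathbf O)$ in $H^m_0(\Omega)$. Its elements solve $\mathbf Ap=0$
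in every cell. Each $u\in H^m_0(\Omega)$ is uniquely $v+\mathbf E_Xp$ with
$v\in H^m_0(\mathbf O)$ and $p\in\mathcal N$, and
\[
 (\mathbf A-\mathbf X)[u]=(\mathbf A-\mathbf X)[v]+\mathfrak s_X[p],
 \qquad\mathfrak s_X=\mathbf A-\mathbf T_X.
\]
The same holds for $Y$. Give $\mathcal N$ the Hilbert norm
$\mathfrak s_X^{1/2}$ and regard $\mathbf E_X,\mathbf E_Y$ as maps
$\mathcal N\to L^2(\Omega)$. Then
\begin{equation}\label{eq:decomposition}
 R_\eps=\mathbf G_X+\mathbf E_X\mathbf E_X^*,\qquad
 \norm{\mathbf E_X}\le1.
\end{equation}
Sum \eqref{eq:cellT} and the square of \eqref{eq:cellE} over the cells.
Forms acquire a factor $\eps^{-2m}$ under scaling. With
$\eta_\eps=C\eps^{-4m}L^{6m-\ell}\to0$, we obtain
\begin{equation}\label{eq:global}
 |\mathfrak s_Y[p]-\mathfrak s_X[p]|\le\eta_\eps\mathfrak s_X[p],\qquad
 \norm{\mathbf E_Y-\mathbf E_X}\le C\norm{1_{\mathbf D}\mathbf E_X}+\eta_\eps.
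\end{equation}
For small $\eps$, therefore, $\mathbf A-\mathbf Y>0$. This is the common
lower bound. Moreover
\begin{equation}\label{eq:RY}
 (H_0+V_\eps+\lambda)^{-1}=\mathbf G_Y+\mathbf E_Y\Xi^{-1}\mathbf E_Y^*,
 \qquad\norm{\Xi-1}\le\eta_\eps,
\end{equation}
where $\Xi$ represents $\mathfrak s_Y$ on $\mathcal N$.

\emph{The remaining terms.} For a compact set $S\subset\Omega$, the
operators $1_SR_\eps$ are compact and converge in norm. Hence
$\norm{1_{S_\eps}R_\eps}\to0$ for any sets $S_\eps\subset S$ whose measures
tend to zero. Both terms in \eqref{eq:decomposition} are nonnegative, and
$|\mathbf D|\le CL^{-n}$. Since $\mathbf G_X$ is block diagonal,
\[
 \norm{1_{\mathbf D}\mathbf E_X}^2\le\norm{1_{\mathbf D}R_\eps}\to0,\qquad
 \norm{\mathbf G_X}\le\max_x\norm{1_{B(x,r_\eps)}R_\eps}\to0.
\]
By \eqref{eq:cellG}, also
$\norm{\mathbf G_Y}\le C(\norm{\mathbf G_X}+r_\eps^{2m})\to0$.
Equations \eqref{eq:decomposition}--\eqref{eq:RY} now show that the two
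resolvents differ by $o(1)$ in norm.
\end{proof}

\section{A rigid lattice of multipoles}\label{sec:lattice}

\subsection{Dominance of nearest neighbours}
Let $\Phi$ be the radial fundamental solution of $P$
\cite[Section~2.6]{GGS}. It is a nonzero multiple of
$|x|^{2m-n}\log|x|$ if $n$ is even and $n\le2m$, and of $|x|^{2m-n}$
otherwise. For $k\ge m$ put
\[
 \zeta=n^{-1/2}(1,\dots,1),\qquad
 \Phi_k=(-1)^k\partial_\zeta^{2k}\Phi,\qquad s=2k+n-2m.
\]
Away from zero, $\Phi_k$ is even, homogeneous of degree $-s$ and invariant
under permutations of the coordinates. It thus has the same value at all
the vectors $\pm e_i$. Write $|v|_1=\sum_i|v_i|$.

\begin{lemma}[Choice of the multipole order]\label{lem:dominance}
There are arbitrarily large $k$ such that
\[
 \sum_{v\in\Z^n,\ |v|>1}|v|_1^2\,|\Phi_k(v)|<|\Phi_k(e_1)|.
\]
\end{lemma}
\begin{proof}
For $|\omega|=1$, both zeros of $1+2t\,\omega\cdot\zeta+t^2$ lie on the
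unit circle. Hence $t\mapsto\Phi(\omega+t\zeta)$ extends holomorphically
to $|t|<1$ and is bounded on $|t|\le0.9$, uniformly in $\omega$. Cauchy's
estimate and homogeneity give
$|\Phi_k(v)|\le C(2k)!\,(0.9)^{-2k}|v|^{-s}$. In the sum we have
$|v|\ge\sqrt2$, and $0.9\sqrt2>1.2$. For large $k$ the sum is therefore at
most $C(2k)!\,(1.2)^{-2k}$.

For $\omega=e_1$ the zeros are $t_\pm=-n^{-1/2}\pm i(1-1/n)^{1/2}$. They
are simple because $n\ge2$, so they are poles or branch points of
$\Phi(e_1+t\zeta)$. The points $-t_\pm$ are regular. The even part of this
function therefore has radius of convergence exactly one. Consequently
$|\Phi_k(e_1)|\ge(2k)!\,(1.1)^{-2k}$ for infinitely many $k$.
\end{proof}

\subsection{The rank-one limit}

\begin{proposition}[A nonlocal limit of small blocks]\label{prop:lattice}
Let $O\Subset\Omega$ be a cube and let $f\in C_c^\infty(O)$ be real. There
is a sequence $F_\eps$ as in Theorem~\ref{thm:replace}, with all the balls
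$B(x,r_\eps)$ contained in $O$, such that
$H_0+F_\eps\to H_0-f\otimes f$ stably.
\end{proposition}
\begin{proof}
\emph{Construction.} Fix $\lambda>\norm f^2$, and fix $k\ge2m+2$ as in
Lemma~\ref{lem:dominance}. Divide $O$ into $j^n$ cubes $O_z$ with side $h$
and centres $x_z$, where $z\in\{1,\dots,j\}^n$ and $j\to\infty$. Put
\[
 L=h^{-1/(4k+4n)},\qquad\eps=h/L,\qquad r_\eps=h/2.
\]
Then $r_\eps\ge\eps^{1-\delta}$ for a fixed $\delta>0$ and small $h$. Take
a nonnegative $\varphi\in C_c^\infty(B_1)$ of unit mass, and let
\[
 \varphi_z=\eps^{-n}\varphi((\cdot-x_z)/\eps),\qquad
 \varsigma_z=(\sgn\Phi_k(e_1))^{z_1+\dots+z_n}.
\]
For vectors $c=(c_z)$, with the Euclidean norm, define
\[
 \Sigma c=h^{(s-3)/2}\sum_z\varsigma_zc_z\,\partial_\zeta^k\varphi_z,
 \qquad Mc=j^{n/2}h^n\sum_zf(x_z)c_z\,\varphi_z.
\]
The multipoles $\Sigma$ create the rigid mode, and the monopoles $M$
couple it to $f$. Set
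\[
 \mathsf G=\Sigma^*R_0\Sigma,\qquad
 b=\diag\Bigl(1+\sum_w\mathsf G_{zw}\Bigr),\qquad
 \iota=\Sigma+M,\qquad F_\eps=-\iota b^{-1}\iota^*.
\]
We show below that $Q=b-\iota^*R_0\iota>0$, and hence that $b>0$. Since
$b$ is diagonal, $F_\eps$ is a sum of rank-one operators acting in the
balls $B(x_z,\eps)$. With $\mathcal L=b-1-\mathsf G$ we have
\begin{equation}\label{eq:Q}
 Q=\mathcal L+1-M^*R_0M-M^*R_0\Sigma-\Sigma^*R_0M,\qquad
 \mathcal L[c]=\frac12\sum_{z\ne w}\mathsf G_{zw}(c_z-c_w)^2.
\end{equation}
Let $e$ be the constant unit vector with entries $j^{-n/2}$. Then
$\mathcal Le=0$ exactly.

\emph{Rigidity.} The kernel of $R_0$ differs from the whole-space kernel
by a function that is smooth on $\Omega\times\Omega$, because the
difference is annihilated by the elliptic operator $P_x+P_y+2\lambda$. Up
to a smooth function, the whole-space kernel differs from $\Phi$ by the
inverse Fourier transform of a symbol of order $-4m$. Hence
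\[
 |\partial_{\zeta,x}^k\partial_{\zeta,y}^kR_0(x,y)-\Phi_k(x-y)|
 \le C|x-y|^{2m-s},\qquad x,y\in O,\quad x\ne y.
\]
Integration against $\varphi_z(x)\varphi_w(y)$ gives, for $z\ne w$,
\begin{equation}\label{eq:Gzw}
 |h^3\mathsf G_{zw}-\varsigma_z\varsigma_w\Phi_k(z-w)|
 \le C(L^{-1}+h^{2m})|z-w|^{2m-s}.
\end{equation}
For adjacent $z,w$ the main term equals $|\Phi_k(e_1)|$. Let
$\mathcal D[c]$ be the sum of $(c_z-c_w)^2$ over unordered adjacent pairs.
Joining $z$ to $z+v$ by changing the coordinates in order, we get
\[
 \sum_z(c_{z+v}-c_z)^2\le|v|_1^2\,\mathcal D[c].
\]
The series $\sum_{v\ne0}|v|^{2+2m-s}$ converges. Thus
Lemma~\ref{lem:dominance} and \eqref{eq:Gzw} give
\[
 h^3\mathcal L[c]\ge\bigl(\tfrac12|\Phi_k(e_1)|-o(1)\bigr)\mathcal D[c].
\]
The first positive eigenvalue of $\mathcal D$ is
$4\sin^2(\pi/(2j))\ge4j^{-2}$. Consequently
\begin{equation}\label{eq:rigid}
 \mathcal L\ge c_1h^{-1}\quad\text{on }e^\perp,\qquad c_1>0.
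\end{equation}

\emph{The multipole field is small.} Move $2m$ derivatives onto $u$ to get
\[
 h^{(s-3)/2}|\ip{\partial_\zeta^k\varphi_z}u|
 \le Ch^{m-3/2}L^{k+n/2-2m}\norm{\nabla^{2m}u}_{O_z}.
\]
The operator $R_0$ is bounded from $L^2(\Omega)$ to $H^{2m}(O)$, and
$\norm M\le CL^{n/2}$. Since $m\ge2$,
\begin{equation}\label{eq:invisible}
 \norm{R_0\Sigma}+\norm{M^*R_0\Sigma}\le Ch^{1/2}L^{k+n}=Ch^{1/4}.
\end{equation}

\emph{The limit.} Put $M_0c=j^{n/2}\sum_zf(x_z)c_z1_{O_z}$. Then
$\norm{M_0}\le C$ and $M_0e\to f$ in $L^2$. The Poincar\'e inequality on
the cubes $O_z$ gives $|(M-M_0)^*u|\le ChL^{n/2}\norm{\nabla u}$, so
$\norm{R_0^{1/2}(M-M_0)}\to0$. By \eqref{eq:Q} and \eqref{eq:invisible},
$Q-\mathcal L$ is uniformly bounded and
\[
 Q[e]\longrightarrow1-R_0[f]=\theta>0.
\]
Take the Schur complement with respect to $\R e\oplus e^\perp$ and use
\eqref{eq:rigid}. For small $h$ this gives $Q>0$, and
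$\norm{Q^{-1}-\theta^{-1}e\otimes e}\to0$. Also $R_0\iota$ is uniformly
bounded and $R_0\iota e\to R_0f$. By \eqref{eq:krein}, the operator
$H_0+F_\eps+\lambda$ is positive and its inverse converges in norm to
\eqref{eq:rankone}.
\end{proof}

\subsection{Completion of the closure theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (ii). Replacing $U$ by its component that contains $K$, we may take
$U$ connected. Let $O\Subset U$ be a cube and $f\in C_c^\infty(O)$. By
Proposition~\ref{prop:lattice} and Theorem~\ref{thm:replace},
$H_0-f\otimes f$ is a stable limit of operators $H_0+V_\eps$ with bounded
potentials supported in $O$. By the first part of Lemma~\ref{lem:add},
$-f\otimes f\in\mathcal B(U)$. The second part gives
$H_0+F\in\mathcal C(U)$ for all $F\in\mathcal F(U)$. Since $\mathcal C(U)$
is closed, Lemma~\ref{lem:finiterank} yields $H\in\mathcal C(U)$.
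\end{proof}

\section{Point interactions and spectral consequences}
\label{sec:consequences}

\subsection{One configuration for all real point interactions}

\begin{theorem}[Scalar realization of point interactions]\label{thm:points}
Let $\Omega=\R^n$ and $m,n\ge2$. A self-adjoint operator $H$ is a stable
limit of operators $H_0+V$ with supports shrinking to zero if and only if
it is a real extension of $P|_{C_c^\infty(\R^n\setminus\{0\})}$.

If $n<2m$, there are points $a_1,\dots,a_{N_*}\in\R^n$, depending only on
$m$ and $n$, with the following property. For every such $H$ there are real
strengths $\alpha_j(\eps)$ for which the operators with forms
\[
 \norm{\nabla^mu}^2+\sum_{j=1}^{N_*}\alpha_j(\eps)|u(\eps a_j)|^2,
 \qquad u\in H^m(\R^n),
\]
converge stably to $H$ as $\eps\downarrow0$. The point masses may be
replaced by sufficiently narrow copies of any fixed profile in
$C_c^\infty(\R^n;\R)$ of unit mass.
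\end{theorem}
\begin{proof}
A defect function of $P|_{C_c^\infty(\R^n\setminus\{0\})}$ has a source in
$H^{-2m}$ supported at zero, so the deficiency indices are finite. Every
self-adjoint extension is therefore bounded below and has a finite-rank
resolvent difference with $H_0$. By closure, it agrees with $H_0$ on the
$H^{2m}$ functions that vanish near zero. The first assertion is thus
Theorem~\ref{thm:main} for $K=\{0\}$.

For each $\eps>0$, Lemma~\ref{lem:finiterank} gives
$F_\eps\in\mathcal F(B_\eps)$ with
$\norm{e^{-(H_0+F_\eps)}-e^{-H}}<\eps$. Apply Theorem~\ref{thm:replace}
with $\mathcal P_\eps=\{0\}$, $r_\eps=\sqrt\eps$ and $\delta=1/2$. Finally,
for fixed $\eps$, the smoothed forms converge to the point form in the
norm of bounded forms on $H^m$ as the width tends to zero, because
$H^m\subset C^{0,1/2}$. The point form is coercive after a shift, so this
convergence is stable. A diagonal choice of widths finishes the proof.
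\end{proof}

For $m=n=2$ this covers every real self-adjoint relation on the six
channels, with a single collision scale. The necessary counts of
\cite{Tok} remain lower bounds for $N_*$ and for the number of attractive
sites.

\subsection{Strong limits and prescribed spectra}

\begin{corollary}[Strong resolvent closure]\label{cor:strong}
Let $\Omega$ be connected and $m,n\ge2$. Every real self-adjoint operator
on $L^2(\Omega)$ that is bounded below is a strong resolvent limit of
operators $H_0+V_j$, $V_j\in C_c^\infty(\Omega;\R)$, with a common lower
bound.
\end{corollary}
\begin{proof}
Take $F_j$ from the second assertion of Lemma~\ref{lem:finiterank}, with
$K=U=\Omega$. By Theorem~\ref{thm:main}, choose $V_j$ such that
$\norm{e^{-(H_0+V_j)}-e^{-(H_0+F_j)}}<1/j$.
\end{proof}

\begin{theorem}[Prescribed eigenvalues and eigenfunctions]
\label{thm:spectrum}
Let $\Omega$ be bounded and connected, and let $m,n\ge2$. Let
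$\lambda_1\le\dots\le\lambda_q<\Lambda$ be real numbers, let
$\phi_1,\dots,\phi_q\in L^2(\Omega)$ be real and orthonormal, and let
$\eta>0$. There is $V\in C_c^\infty(\Omega;\R)$ such that the eigenvalues
of $H_0+V$ in $(-\infty,\Lambda]$, counted with multiplicity, are exactly
$\lambda_1,\dots,\lambda_q$, and corresponding orthonormal eigenfunctions
$u_i$ satisfy $\norm{u_i-\phi_i}<\eta$.
\end{theorem}
\begin{proof}
We may assume that the products $\phi_i\phi_k$, $i\le k$, are linearly
independent. To arrange this, replace $\phi_i$ by $x_1^{2^i}$ on a small
ball and orthonormalize by a linear change close to the identity. There is
then a linear map $X\mapsto W_X\in C_c^\infty(\Omega)$ on real symmetric
$q\times q$ matrices such that $\int W_X\phi_i\phi_k=X_{ik}$.

Choose a real self-adjoint operator $H_\infty$ with compact resolvent such
that $H_\infty\phi_i=\lambda_i\phi_i$ and the rest of its spectrum lies
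above $\Lambda+1$. By Theorem~\ref{thm:main}, it is a stable limit of
operators $H_j=H_0+V_j$. For small $t$, $\norm X\le t$ and large
$j\le\infty$, the point $\Lambda$ is outside the spectrum of $H_j+W_X$,
and the spectral projection below it has rank $q$. Apply this projection
to the $\phi_i$ and orthonormalize with the inverse square root of the
Gram matrix. Let $\mathcal M_j(X)$ be the matrix of $H_j+W_X$ in the
resulting basis.

The maps $\mathcal M_j$ are continuous and converge uniformly to
$\mathcal M_\infty$, since the resolvents converge uniformly in $X$.
First-order perturbation theory gives
\[
 \mathcal M_\infty(X)=\diag(\lambda_i)+X+O(\norm X^2).
\]
Choose $t$ small and then $j$ large. The map
$X\mapsto X+\diag(\lambda_i)-\mathcal M_j(X)$ then sends the ball
$\norm X\le t$ into itself, and the basis vectors are within $\eta$ of the
$\phi_i$. At a Brouwer fixed point we have
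$\mathcal M_j(X)=\diag(\lambda_i)$. Take $V=V_j+W_X$.
\end{proof}

\subsection{Obstructions in second order and on the line}

\begin{proposition}[Both hypotheses are necessary]\label{prop:sharp}
If $m=1$ or $n=1$, there is $F\in\mathcal F(\Omega)$ such that
$H_0+F\notin\mathcal C(\Omega)$.
\end{proposition}
\begin{proof}
For $m=1$, the operators $e^{-t(H_0+V)}$ preserve positivity, and so do the
semigroups of their stable limits. Take nonzero nonnegative test functions
$u,v$ with disjoint supports, and let $F=u\otimes v+v\otimes u$. Then
\[
 \ip u{e^{-t(H_0+F)}v}=-t\norm u^2\norm v^2+o(t)<0
\]
for small $t>0$.

For $n=1$, take disjoint open intervals $I,I'\subset\Omega$. The range of
$1_I(H_0+V+\lambda)^{-1}1_{I'}$ consists of solutions of an ordinary
differential equation of order $2m$ on $I$, so its rank is at most $2m$.
This bound passes to stable limits for all large $\lambda$. For
$u\in C_c^\infty(I)$ and $v\in C_c^\infty(I')$,
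\[
 \lambda^2\ip u{(H_0+F+\lambda)^{-1}v}\longrightarrow-\ip u{Fv}
 \qquad(\lambda\to\infty).
\]
Hence $H_0+F\in\mathcal C(\Omega)$ forces $1_IF1_{I'}$ to have rank at
most $2m$, which fails for suitable $F\in\mathcal F(\Omega)$.
\end{proof}

\end{document}
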